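\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the fluid limit\\ in the frozen Erd\H{o}s--R\'enyi random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the frozen Erd\H{o}s--R\'enyi random graph, a component freezes when it acquires a cycle, and from then on it accepts an incoming tree only with probability $p$. Haas and Viau proved that, for $p\in(0,1]$, the numbers of frozen vertices and of discarded edges have an explicit fluid limit. We give a short and self-contained proof of their theorem. It follows the number of trees, whose drift is monotone, and replaces the asymptotic enumeration of forests by one double counting identity. The critical time needs no separate treatment. The proof also covers the case $p=0$, which they left open.
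\end{abstract}

\tableofcontents

\section{Introduction and main result}

The frozen Erd\H{o}s--R\'enyi graph is a random graph process in which no component ever has more than one cycle. Each component is thus a \emph{tree} or a \emph{unicycle}. The vertices of the unicycles are called \emph{frozen} and make up the \emph{gel}, and the trees make up the \emph{forest part}. Given $n\geq 2$ and $p\in[0,1]$, the process $(\mathrm F_{p,n}(m),m\in\mathbb Z_+)$ starts from the empty graph on $\{1,\ldots,n\}$. At each step a uniform pair of distinct vertices is drawn, independently of the past, and the corresponding edge is:
\begin{itemize}[topsep=3pt,itemsep=0pt]
\item added, if neither vertex is frozen;
\item discarded, if both are frozen;
\item added with probability $p$ and discarded otherwise, if exactly one is frozen.
\end{itemize}
As in \cite{HV}, every pair drawn inside a tree freezes that tree: a double edge counts as a cycle.

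Contat and Curien \cite{CC} introduced the model in connection with parking on Cayley trees, and described its critical window $m=n/2+O(n^{2/3})$. The near-critical regime was studied further by Viau \cite{Viau}. On the time scale $n$, Krapivsky \cite{Krap} predicted the size of the gel from kinetic equations, and Haas and Viau \cite{HV} established the fluid limit for $p\in(0,1]$. This is the main theorem of \cite{HV}, from which their results on the trees and on the total gelation time are derived. The purpose of this paper is to prove it by elementary means.

\bigskip
\noindent\textbf{Notation.} For $m\in\mathbb Z_+$, we write:
\begin{itemize}[label=-,topsep=3pt,itemsep=0pt]
\item $G_{p,n}(m)$ and $V_{p,n}(m)$ for the numbers of frozen and of unfrozen vertices of $\mathrm F_{p,n}(m)$;
\item $D_{p,n}(m)$ for the number of edges discarded in the first $m$ steps;
\item $K_{p,n}(m)$ for the number of trees of $\mathrm F_{p,n}(m)$.
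\end{itemize}
The \emph{size} of a tree is its number of vertices. Each added edge merges two trees or freezes one, so it lowers the number of trees by exactly one. Hence
\begin{equation}\label{eq:relations}
G_{p,n}(m)=n-V_{p,n}(m),\qquad D_{p,n}(m)=m-n+K_{p,n}(m).
\end{equation}
The processes $G_{p,n},D_{p,n}$ are non-decreasing, and $V_{p,n},K_{p,n}$ are non-increasing.

\subsection{The fluid limit}

The limit functions are those of \cite[Section 1.1]{HV}. For $p\in[0,1]$, set
$$
f_p(x)=\frac12\sum_{j\geq 0}\frac{x^j}{1+pj},\qquad x\in[0,1).
$$
This function has a positive derivative and maps $[0,1)$ onto $[1/2,\infty)$.

\begin{definition}\label{def:g}
Let $g_p:[0,\infty)\to[0,1)$ be the continuous function equal to $0$ on $[0,1/2]$ and to $f_p^{-1}$ on $[1/2,\infty)$, and let
$$
d_p(t)=t-g_p(t)-t\big(1-g_p(t)\big)^2,\qquad t\geq 0.
$$
\end{definition}

\begin{theorem}\label{thm:main}
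For every $p\in[0,1]$ and every $T>0$,
$$
\sup_{t\in[0,T]}\left(\left|\frac{G_{p,n}(\lfloor nt\rfloor)}{n}-g_p(t)\right|+\left|\frac{D_{p,n}(\lfloor nt\rfloor)}{n}-d_p(t)\right|\right)~\underset{n\to\infty}{\overset{\P}{\longrightarrow}}~0.
$$
\end{theorem}

\noindent\textbf{\emph{Remark.}} For $p\in(0,1]$ this is \cite[Theorem 1.2]{HV}. For $p=0$ the limits are $g_0(t)=1-1/(2t)$ and $d_0(t)=t-1+1/(4t)$ when $t\geq 1/2$. This case was predicted in \cite[Section 7]{HV}, and we know of no earlier proof.

\bigskip
\noindent\textbf{About the proof.} Haas and Viau apply Wormald's differential equation method \cite{Wormald} to $(G_{p,n},D_{p,n})$. The drift of $G_{p,n}$ involves the mean size of the tree containing a typical unfrozen vertex, which diverges at $t=1/2$. They control it with Britikov's asymptotic enumeration of forests in three regimes and with tail bounds on the largest tree. To get past $t=1/2$ they use results on the critical window, a lower bound on the gel at step $(1/2+\varepsilon)n$, and a family of approximating equations.

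We never compute that drift. Suppose that about $nv$ vertices are unfrozen at step $nt$. The forest part should then have about $ntv^2$ edges, hence about $n(v-tv^2)$ trees, and the next edge is added with probability about $v^2+2pv(1-v)$. Moreover the forest should not be supercritical, because a large tree freezes quickly. This suggests that
\begin{equation}\label{eq:outline}
\frac{\mathrm d}{\mathrm dt}\big(v-tv^2\big)=-\big(v^2+2pv(1-v)\big),\qquad 2tv\leq 1.
\end{equation}
Under the constraint $2tv\leq1$, both expressions in parentheses are increasing in $v\in[0,1]$. A graph with too many trees therefore loses them faster, and one with too few loses them more slowly. We turn this into a proof by differentiating a squared distance, as in the classical uniqueness argument for monotone differential equations. The only outside tools are Dynkin's formula for a finite Markov chain, H\"older's inequality and the law of large numbers.

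\bigskip
\noindent\textbf{Related ideas.} Our starting point, Proposition \ref{prop:forest}, is a Poissonized form of the \emph{free forest property} of Contat and Curien \cite{CC}, which says that the forest part is uniform given its numbers of vertices and edges. The Poissonized form also gives the law of the number of edges given the number of vertices. Merle and Normand \cite{MN} proved the analogous statement for clusters that freeze at a size threshold, and a similar splitting of the Poisson clocks appears in \cite[Lemma 6.1]{HV}. In R\'ath's mean field frozen percolation \cite{Rath}, the analogue of $2tv$ is the window process of R\'ath, Sz\H{o}ke and Yeo \cite{RSY}, who also exploit a restoring drift. The relations \eqref{eq:outline} for the limit functions are contained in \cite[Section 3]{HV}. Everything we use from this list is proved below.

\subsection{Organization of the paper}

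Section \ref{sec:forests} identifies the law of the forest part in continuous time and gives the estimates we need on it. Section \ref{sec:functions} contains two deterministic lemmas. These are combined in Section \ref{sec:convergence} to prove Theorem \ref{thm:main}, and Section \ref{sec:remarks} closes with two remarks.

\section{The frozen graph and weighted random forests}
\label{sec:forests}

We work in continuous time. Give the pairs of vertices independent Poisson clocks of rate $2/n$, and give each ring an independent mark, equal to $1$ with probability $p$ and to $0$ otherwise. When a pair rings, apply the rules of the Introduction, an edge with exactly one frozen end being added if and only if the mark is $1$. The graph at time $t$ is then
$$
\mathcal F(t)=\mathrm F_{p,n}(\mathcal N(t)),
$$
where $\mathcal N(t)$, the number of rings in $[0,t]$, is Poisson with mean $(n-1)t$. The process $\mathcal F$ is a Markov chain on a finite state space. Dropping $p$ and $n$ from the notation, we set
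$$
X_t=\frac{V_{p,n}(\mathcal N(t))}{n},\qquad Y_t=\frac{K_{p,n}(\mathcal N(t))}{n},
$$
and we let $L_t$ be the size of the largest tree of $\mathcal F(t)$, with $L_t=0$ if there is no tree.

\subsection{The law of the forest part}

For $\beta>0$ and a finite set $A$, a \emph{$\beta$-forest on $A$} is a random forest with vertex set $A$ which takes each value $w$ with probability proportional to $\beta^{e(w)}$, where $e(w)$ is the number of edges of $w$. This law is also known as the arboreal gas on the complete graph.

\begin{proposition}\label{prop:forest}
Let $t>0$ and $\beta=2t/n$. Given that the set of unfrozen vertices of $\mathcal F(t)$ is $A$, the forest part of $\mathcal F(t)$ is a $\beta$-forest on $A$.
\end{proposition}

\begin{proof}
Let $\mathcal F'$ be the process obtained by running the dynamics on $A^c$ alone, with the clocks and marks of the pairs contained in $A^c$. For a forest $w$ with vertex set $A$, consider the events:
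\begin{itemize}[topsep=3pt,itemsep=0pt]
\item $B_A$: all vertices of $\mathcal F'(t)$ are frozen, and each ring in $[0,t]$ of a pair $\{x,y\}$ with $x\in A$, $y\notin A$ has mark $0$ and occurs when $y$ is already frozen in $\mathcal F'$;
\item $C_w$: during $[0,t]$, each edge of $w$ rings exactly once and no other pair in $A$ rings.
\end{itemize}
We claim that the forest part of $\mathcal F(t)$ is $w$ if and only if $B_A\cap C_w$ occurs.

Suppose that the forest part is $w$. No vertex of $A$ was frozen during $[0,t]$, so every ring inside $A$ added an edge, which gives $C_w$. Every ring between $A$ and $A^c$ was discarded. Hence $\mathcal F$ agrees with $\mathcal F'$ on $A^c$ up to time $t$, and the rule for discarding an edge gives $B_A$. Conversely, on $B_A\cap C_w$, induction on the rings shows that for $s\leq t$ the graph $\mathcal F(s)$ is the disjoint union of $\mathcal F'(s)$ and of the forest on $A$ formed by the edges of $w$ that have rung. This proves the claim.

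The events $B_A$ and $C_w$ depend on disjoint sets of pairs. So the forest part equals $w$ with probability
$$
\P(B_A)\,\mathrm e^{-\beta\binom{|A|}{2}}\,\beta^{e(w)},
$$
and for fixed $A$ only the last factor depends on $w$.
\end{proof}

\subsection{Two estimates on weighted forests}

The second estimate below says that a supercritical $\beta$-forest has a large tree. Much sharper asymptotic results on this phase transition are known, see \cite{LP} and \cite[Section 3]{BCHS}, but a crude bound is all we need.

\begin{lemma}\label{lem:static}
Let $W$ be a $\beta$-forest on $N\geq0$ vertices, $K$ its number of trees and $L$ the size of its largest tree, with $L=0$ if $N=0$. Then
$$
\emph{1)}\quad \left|\E[K]-\Big(N-\frac{\beta N^2}{2}\Big)\right|\leq\frac{\beta N}{2}\,\E[L],
\qquad\qquad
\emph{2)}\quad \beta N\leq 1+3\beta\,\E[L].
$$
\end{lemma}

\begin{proof}
We may assume $N\geq1$. For a forest $w$, let $s_x(w)$ be the size of the tree containing $x$, and let $S(w)=\sum_x s_x(w)$, which is the sum of the squared sizes of the trees. We omit the argument when it is $W$, and write $x\nleftrightarrow y$ when $x$ and $y$ lie in different trees of $W$.

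Adding the edge $xy$ is a bijection from the forests in which $x$ and $y$ lie in different trees to the forests containing $xy$, and it multiplies the weight by $\beta$. Thus, for any function $\Phi$, with sums over ordered pairs,
\begin{equation}\label{eq:switch}
\E\Bigg[\sum_{(x,y):\,xy\in W}\Phi(W,x,y)\Bigg]=\beta\,\E\Bigg[\sum_{(x,y):\,x\nleftrightarrow y}\Phi(W+xy,x,y)\Bigg].
\end{equation}

1) Taking $\Phi=1$ gives $2\,\E[N-K]=\beta\,\E[N^2-S]$, and $0\leq S\leq NL$.

2) Take $\Phi(w,x,y)=s_y(w-xy)/S(w)$. As $y$ runs over the neighbors of $x$, the sizes $s_y(W-xy)$ add up to $s_x-1$. The sum on the left of \eqref{eq:switch} is therefore $(S-N)/S\leq1$. On the right, joining the trees of $x$ and $y$ increases $S$ by $2s_xs_y$. Since $1/(1+u)\geq1-u$ for $u\geq0$,
$$
\Phi(W+xy,x,y)=\frac{s_y}{S+2s_xs_y}\geq\frac{s_y}{S}\left(1-\frac{2Ls_x}{S}\right).
$$
For fixed $y$ there are at least $N-L$ vertices $x\nleftrightarrow y$, and their values $s_x$ add up to at most $S$. The sum over these $x$ is thus at least $(s_y/S)(N-3L)$. Summing over $y$ yields $1\geq\beta\,\E[N-3L]$.
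\end{proof}

By Proposition \ref{prop:forest}, the lemma applies conditionally on $X_t$, with $N=nX_t$ and $\beta=2t/n$. Setting $\ell_t=\E[L_t\,|\,X_t]/n$, we get for every $t>0$, almost surely,
\begin{equation}\label{eq:conditional}
\Big|\E[Y_t\,|\,X_t]-\big(X_t-tX_t^2\big)\Big|\leq t\ell_t
\qquad\text{and}\qquad
2tX_t\leq1+6t\ell_t.
\end{equation}

\subsection{The largest tree is small on average}

\begin{lemma}\label{lem:largest}
For every $T>0$, $\displaystyle\int_0^T\E[L_t]\dd t\leq T+(nT)^{2/3}$.
\end{lemma}

\begin{proof}
The pairs inside a tree of size $L_t$ ring at total rate $L_t(L_t-1)/n$, and such a ring freezes $L_t$ vertices. The gel never shrinks and has at most $n$ vertices, so
$$
\int_0^T\E\left[\frac{L_t^2(L_t-1)}{n}\right]\mathrm dt\leq n.
$$
Hence $\int_0^T\E[(L_t-1)_+^3]\dd t\leq n^2$, and H\"older's inequality gives $\int_0^T\E[(L_t-1)_+]\dd t\leq(nT)^{2/3}$.
\end{proof}

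\section{Properties of the limit functions}
\label{sec:functions}

For $t\geq0$ and $x\in[0,1]$, set
$$
v_p(t)=1-g_p(t),\qquad k_p(t)=v_p(t)-tv_p(t)^2=1-t+d_p(t),\qquad h_p(x)=x^2+2px(1-x).
$$
We first check that $v_p$ satisfies \eqref{eq:outline}.

\begin{lemma}\label{lem:ode}
For all $t\geq0$, we have $2tv_p(t)\leq1$ and $k_p(t)=1-\int_0^th_p(v_p(s))\dd s$. In particular $k_p$ is continuously differentiable, with values in $[0,1]$.
\end{lemma}

\begin{proof}
The series defining $f_p$ gives $f_p(x)+pxf_p'(x)=1/(2(1-x))$. At $x=g_p(t)$ with $t>1/2$, this reads $t+pg_p/g_p'=1/(2v_p)$, where $g_p'>0$. Therefore
$$
2tv_p\leq1\qquad\text{and}\qquad(1-2tv_p)\,g_p'=2pg_pv_p.
$$
Both relations also hold for $t<1/2$, where $g_p=0$. So for $t\neq1/2$,
$$
k_p'=-(1-2tv_p)\,g_p'-v_p^2=-h_p(v_p).
$$
We conclude by continuity, since $k_p(0)=1$ and $k_p=v_p(1-tv_p)$.
\end{proof}

The next lemma is the monotonicity property, with room for the errors in \eqref{eq:conditional}.

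\begin{lemma}\label{lem:monotone}
Let $t,\ell\geq0$, $x\in[0,1]$ and $y\in\mathbb R$ satisfy $|y-(x-tx^2)|\leq t\ell$ and $2tx\leq1+6t\ell$. Then
$$
\big(y-k_p(t)\big)\big(h_p(x)-h_p(v_p(t))\big)\geq t\big(x-v_p(t)\big)^4-7t\ell.
$$
\end{lemma}

\begin{proof}
Write $v=v_p(t)$ and
$$
H=(x-v)\big(h_p(x)-h_p(v)\big)=(x-v)^2\big((1-p)(x+v)+p(2-x-v)\big).
$$
Both $x+v$ and $2-x-v$ are at least $|x-v|$, and $h_p$ takes values in $[0,1]$. So $|x-v|^3\leq H\leq1$. Next, $x-tx^2-k_p(t)=(x-v)(1-t(x+v))$, and since $2tv\leq1$,
$$
1-t(x+v)=t|x-v|+1-2t\max(x,v)\geq t|x-v|-6t\ell.
$$
It follows that
$$
\big(x-tx^2-k_p(t)\big)\big(h_p(x)-h_p(v)\big)\geq H\big(t|x-v|-6t\ell\big)\geq t(x-v)^4-6t\ell.
$$
Replacing $x-tx^2$ by $y$ changes the left-hand side by at most $t\ell$.
\end{proof}

\section{Convergence to the fluid limit}
\label{sec:convergence}

\subsection{The process in continuous time}

\begin{proposition}\label{prop:energy}
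For every $T>0$ there is a constant $C_T$ such that, for all $n\geq2$ and $p\in[0,1]$,
$$
\E\Big[\big(Y_T-k_p(T)\big)^2\Big]+2\int_0^Tt\,\E\Big[\big(X_t-v_p(t)\big)^4\Big]\mathrm dt\leq C_T\,n^{-1/3}.
$$
\end{proposition}

\begin{proof}
The process $Y$ jumps by $-1/n$ whenever an edge is added. This happens at rate
$$
\frac2n\left(\binom{nX_t}{2}+p\,nX_t(n-nX_t)\right)=n\rho_t,\qquad\text{where }~\rho_t=h_p(X_t)-\frac{X_t}{n}\in[0,1].
$$
Let $Z_t=Y_t-k_p(t)$. By Lemma \ref{lem:ode}, $Z_0=0$, $|Z_t|\leq1$ and $k_p'=-h_p(v_p)$. Dynkin's formula gives
\begin{align*}
\E[Z_T^2]&=\int_0^T\E\Big[2Z_t\,h_p(v_p(t))+n\rho_t\big((Z_t-1/n)^2-Z_t^2\big)\Big]\mathrm dt\\
&\leq-2\int_0^T\E\Big[Z_t\big(h_p(X_t)-h_p(v_p(t))\big)\Big]\mathrm dt+\frac{3T}{n}.
\end{align*}
In the last expectation, the factor multiplying $Z_t$ is a function of $X_t$, so we may replace $Z_t$ by $\E[Y_t\,|\,X_t]-k_p(t)$. By \eqref{eq:conditional}, Lemma \ref{lem:monotone} applies with $x=X_t$, $y=\E[Y_t\,|\,X_t]$ and $\ell=\ell_t$. Thus
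$$
\E\Big[Z_t\big(h_p(X_t)-h_p(v_p(t))\big)\Big]\geq t\,\E\Big[\big(X_t-v_p(t)\big)^4\Big]-\frac{7t}{n}\,\E[L_t].
$$
By Lemma \ref{lem:largest}, the left-hand side of the statement is then at most
$$
\frac{14T}{n}\Big(T+(nT)^{2/3}\Big)+\frac{3T}{n},
$$
which has the required order.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $t>0$ and $0<\varepsilon<t/2$. Since $\mathcal N(s)/n\to s$ in probability for each $s$, we have $\mathcal N(t-\varepsilon)\leq\lfloor nt\rfloor\leq\mathcal N(t+\varepsilon)$ with probability tending to $1$. On this event, as $K_{p,n}$ and $V_{p,n}$ are non-increasing,
$$
Y_{t+\varepsilon}\leq\frac{K_{p,n}(\lfloor nt\rfloor)}{n}\leq Y_{t-\varepsilon},
\qquad
\frac1\varepsilon\int_{t+\varepsilon}^{t+2\varepsilon}X_s\dd s\leq\frac{V_{p,n}(\lfloor nt\rfloor)}{n}\leq\frac1\varepsilon\int_{t-2\varepsilon}^{t-\varepsilon}X_s\dd s.
$$
By Proposition \ref{prop:energy}, the four bounds converge in probability to the same expressions with $k_p$ and $v_p$ in place of $Y$ and $X$. These two functions are continuous and $\varepsilon$ is arbitrary. Hence $K_{p,n}(\lfloor nt\rfloor)/n\to k_p(t)$ and $V_{p,n}(\lfloor nt\rfloor)/n\to v_p(t)$ in probability, and \eqref{eq:relations} gives
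$$
\frac{G_{p,n}(\lfloor nt\rfloor)}{n}~\overset{\P}{\longrightarrow}~g_p(t),\qquad
\frac{D_{p,n}(\lfloor nt\rfloor)}{n}~\overset{\P}{\longrightarrow}~t-1+k_p(t)=d_p(t).
$$
This also holds at $t=0$, where all terms vanish.

Finally, take a finite subdivision of $[0,T]$. Each of the two processes is non-decreasing, so its uniform distance to its limit is at most the largest error at the points of the subdivision, plus the largest oscillation of the limit between consecutive points. The first term tends to $0$ in probability. The second is arbitrarily small for a fine subdivision, because $g_p$ and $d_p$ are continuous. \hfill$\square$

\section{Concluding remarks}
\label{sec:remarks}

\noindent$\bullet$ \textbf{Criticality when $p=0$.} The forest part has $V_{p,n}-K_{p,n}$ edges. By Theorem \ref{thm:main}, its mean degree at step $\lfloor nt\rfloor$ therefore converges in probability to $2tv_p(t)$. For $p=0$ this limit equals $1$ for all $t\geq1/2$, so the forest stays critical on the fluid scale. Up to the factor $2$ in the time scale, $v_0(t)=\min(1,1/(2t))$ is also the limiting unfrozen mass in the self-organized critical models of \cite{MN,Rath}.

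\medskip
\noindent$\bullet$ \textbf{Fluctuations.} The bound of Proposition \ref{prop:energy} is uniform in $p$, but we do not expect its order to be sharp. The argument gives neither the scaling limit in the critical window nor the fluctuations of the gel around $ng_p(t)$. It would be interesting to know whether Proposition \ref{prop:forest} leads to an equally direct treatment of the latter for $t>1/2$.

\begin{thebibliography}{10}

\bibitem{BCHS}
\textsc{R.~Bauerschmidt, N.~Crawford, T.~Helmuth and A.~Swan}, \emph{Random spanning forests and hyperbolic symmetry}, Comm. Math. Phys., 381 (2021), pp.~1223--1261.

\bibitem{CC}
\textsc{A.~Contat and N.~Curien}, \emph{Parking on Cayley trees and frozen Erd\H{o}s--R\'enyi}, Ann. Probab., 51 (2023). arXiv:2107.02116.

\bibitem{HV}
\textsc{B.~Haas and V.~Viau}, \emph{Fluid limit and gelation in the frozen Erd\H{o}s--R\'enyi random graph}, arXiv:2502.01424 (2025). Statement numbers refer to the arXiv version.

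\bibitem{Krap}
\textsc{P.~L. Krapivsky}, \emph{Simple evolving random graphs}, arXiv:2312.02952 (2023).

\bibitem{LP}
\textsc{T.~{\L}uczak and B.~Pittel}, \emph{Components of random forests}, Combin. Probab. Comput., 1 (1992), pp.~35--52.

\bibitem{MN}
\textsc{M.~Merle and R.~Normand}, \emph{Self-organized criticality in a discrete model for Smoluchowski's equation}, arXiv:1410.8338 (2014).

\bibitem{Rath}
\textsc{B.~R\'ath}, \emph{Mean field frozen percolation}, J. Stat. Phys., 137 (2009), pp.~459--499.

\bibitem{RSY}
\textsc{B.~R\'ath, M.~Sz\H{o}ke and D.~Yeo}, \emph{The window process of slightly subcritical frozen percolation}, arXiv:2610.37320 (2026).

\bibitem{Viau}
\textsc{V.~Viau}, \emph{Near critical asymptotics in the frozen Erd\H{o}s--R\'enyi}, arXiv:2405.08664 (2024).

\bibitem{Wormald}
\textsc{N.~C. Wormald}, \emph{Differential equations for random processes and random graphs}, Ann. Appl. Probab., 5 (1995), pp.~1217--1235.

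\end{thebibliography}

\end{document}
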